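# Arbitrary Permutations in the CHY Formulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The poles and vertices produced by two Parke–Taylor factors are known to be encoded in permutation data. A Parke–Taylor factor is a single $n$-cycle. We solve the same problem for two arbitrary permutations without fixed points, where higher order poles can occur in any number. We first derive an explicit Feynman rule for every monomial CHY-integrand, with numerators allowed and with poles of any order in any configuration. We then show that its diagrams never cancel, which determines the exact poles and their orders. For a pair of permutations, the integral vanishes if and only if its graph contains an immersion of $K_5$. Every zero therefore descends from the five point zero $\langle12345\rangle\langle13524\rangle$. Finally, we prove the vertex counting criterion of Huang, Teng and Feng, and extend it to every pair with only simple poles.

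## 1 Introduction

In the formulation of Cachazo, He and Yuan (CHY) [1, 2], a tree amplitude is a sum over the solutions of the scattering equations

$$f_i=\sum_{j\neq i}\frac{s_{ij}}{\sigma_{ij}}=0,\qquad \sigma_{ij}=\sigma_i-\sigma_j,\qquad i=1,\dots,n. \tag{1.1}$$

For an integrand $\mathcal I$ we normalize this sum as

$$\mathcal A[\mathcal I]=\sum_{\rm solutions}\frac{(\sigma_{rs}\sigma_{st}\sigma_{tr})^2\,\mathcal I}{\det(-\partial f_i/\partial\sigma_j)_{i,j\neq r,s,t}}. \tag{1.2}$$

A product of two Parke–Taylor (PT) factors $\langle\alpha_1\cdots\alpha_n\rangle=(\sigma_{\alpha_1\alpha_2}\cdots\sigma_{\alpha_n\alpha_1})^{-1}$ gives the bi-adjoint scalar amplitude $m(\alpha|\beta)$ [2, 3]. Other integrands with only simple poles are covered by the integration rules of [4, 5].

Huang, Teng and Feng [6] read the poles and vertices of $m(\alpha|\beta)$ from the cycles of the permutations that relate the two orderings. Guided by examples, they stated that the amplitude is nonzero exactly when the numbers $v_m$ of $m$-point vertices found in this way satisfy

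$$\sum_m(m-2)v_m=n-2. \tag{1.3}$$

The case of two orderings has since been studied in detail. Cachazo gave a pruning algorithm that detects the zeros [7], and Cachazo and Longia bounded the size of diagonal submatrices of $m(\alpha|\beta)$ [8]. Cachazo, Froese, Giménez Umbert and Yeats described the amplitude, and the leading term of the corresponding string integral, by the substitution decomposition of a permutation [9]. All these integrands have simple poles.

Less is known when each $n$-cycle is replaced by a product of shorter cycles, so that higher order poles appear. One can try to reduce such an integral to $m(\alpha|\beta)$ [10], but this needs a basis of compatible cycles, whose existence was left open in [11]. Feynman rules for four particular configurations of higher order poles were conjectured in [12] and derived in [13]. A given integrand can also be evaluated by cross-ratio identities [14], by residue expansions [15, 16], or recursively [17]. To our knowledge, these methods have produced neither a closed Feynman rule for arbitrary configurations nor an exact criterion for which poles survive and when the result is zero.

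In this paper we provide both. Our results are the following.

- **(A)** Every monomial integrand evaluates to a sum over the cubic diagrams whose propagators all have non-negative pole index. Each term is one Taylor coefficient of an explicit rational function.
- **(B)** None of these diagrams cancels. This fixes the poles, their orders, and whether the integral vanishes.
- **(C)** For two arbitrary permutations without fixed points, the integral is zero exactly when the graph of the integrand contains an immersion of $K_5$.
- **(D)** For every such pair with only simple poles, (1.3) is necessary and sufficient for a nonzero result, and the result is then a bi-adjoint amplitude up to sign.

The conventions are collected in §2. Statements (A) and (B) are derived in §3, and (C) in §4. In §5 we prove (D) and recover the criterion of [6] as a special case. We conclude in §6.

## 2 The setup

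### 2.1 Permutations, graphs and the pole index

We take $n\ge4$ and put $d=n-3$. The invariants obey $s_{ij}=s_{ji}$, $s_{ii}=0$ and $\sum_js_{ij}=0$, and are otherwise independent. An integral *vanishes* if it is identically zero in these variables.

A *monomial integrand* is

$$\mathcal I_w=\prod_{i<j}(\sigma_j-\sigma_i)^{-w_{ij}},\qquad w_{ij}=w_{ji}\in\mathbb Z,\qquad\sum_{j\ne i}w_{ij}=4 .$$

Negative $w_{ij}$ are allowed. For a set of legs $A$ with complement $\bar A$, define

$$s_A=\sum_{i<j\in A}s_{ij},\qquad \partial A=\sum_{i\in A,\,j\in\bar A}w_{ij},\qquad \chi(A)=\sum_{i<j\in A}w_{ij}-2(|A|-1)=2-\tfrac12\partial A .$$

The last quantity is the *pole index* of [4, 12]. All three are unchanged under $A\to\bar A$.

Two permutations $\pi,\rho$ without fixed points give the integrand

$$\mathcal I_{\pi,\rho}=\prod_{i=1}^n\frac1{\sigma_{i\,\pi(i)}\,\sigma_{i\,\rho(i)}}=\pm\,\mathcal I_w .$$

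Here $w_{ij}$ counts the edges between $i$ and $j$ in the 4-regular graph $G$ formed by the cycles of $\pi$ and $\rho$. Two PT-factors correspond to two $n$-cycles. By Petersen's 2-factor theorem, every loopless 4-regular multigraph comes from such a pair.

The pole index can be read from the cycles. Let $b_\pi(A)=|\pi(A)\setminus A|$. This is the number of arcs that $A$ cuts out of the cycles of $\pi$, where a complete cycle counts as zero. Then

$$\chi(A)=2-b_\pi(A)-b_\rho(A). \tag{2.1}$$

Put $N=\{1,\dots,n-1\}$, and label each channel by the side that does not contain $n$. A cubic diagram $T$ is then a family of $d$ subsets $A\subset N$, with $2\le|A|\le n-2$, any two of which are nested or disjoint. Two sets *cross* if $A\cap B$, $A\setminus B$, $B\setminus A$ and $\overline{A\cup B}$ are all nonempty. We call $T$ **admissible** if $\chi(A)\ge0$ for every $A\in T$.

### 2.2 The integral on the moduli space

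With $\sigma_n=\infty$, the moduli space $M$ consists of distinct points $\sigma_1,\dots,\sigma_{n-1}$ modulo translations and scalings. The scattering equations read $dW=0$, where $W=\sum_{i<j<n}s_{ij}\log\sigma_{ij}$. An integrand defines

$$Q=\mathcal I\,\Big(\sigma_{rs}\sigma_{st}\sigma_{tr}\prod_{i\ne r,s,t}d\sigma_i\Big)^{\otimes2},$$

which is a regular section of the square of the canonical bundle of $M$. If $Q=q\,(d^dy)^{\otimes 2}$ in local coordinates, (1.2) is the sum of $q/\det(-\partial^2W)$ over the critical points. We denote this sum by $\mathcal A[Q]$ for any regular $Q$. A PT-factor gives a logarithmic $d$-form $\varphi_\alpha$, and two of them give $Q=\varphi_\alpha\otimes\varphi_\beta$.

The Deligne–Mumford compactification $\overline M$ has a normal crossing boundary $D$, with one component $D_A$ for each channel. The $d$ components labeled by a cubic diagram $T$ meet at a point $p_T$, which we call a *corner*. A family $S$ of $d-1$ non-crossing channels defines a curve $C_S\cong\mathbb P^1$, which meets the remaining components in three corners. We write $\mathrm{Res}_T$ for $(2\pi i)^{-d}$ times the integral over a small torus around $p_T$. Its sign depends on an ordering of the members of $T$.

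We use two published facts about the CHY integral.

1. For generic $s_{ij}$ there are $(n-3)!$ solutions, all nondegenerate. The vectors of values of the $\varphi_\alpha$ at these solutions span $\mathbb C^{(n-3)!}$ [1, 2].
2. The bi-adjoint amplitude is [2, 3]

$$\mathcal A[\varphi_\alpha\otimes\varphi_\beta]=\sum_T\frac{\mathrm{Res}_T\,\varphi_\alpha\;\mathrm{Res}_T\,\varphi_\beta}{\prod_{A\in T}s_A}. \tag{2.2}$$

The form (2.2) is due to Mizera [17, 18], who built on Matsumoto's formula for logarithmic forms [19].

## 3 From permutations to Feynman diagrams

At four points, (1.2) is a sum of residues in one variable. The residue theorem moves it to the three boundary points, whatever the orders of the poles. At higher points there is a difficulty. Once higher order poles are present, the analogous expression at a corner depends on the coordinates, and the choices at different corners have to be consistent. We will see that it suffices to mark, in every subset of legs, the leg with the smallest label.

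### 3.1 The coordinates attached to a diagram

Root $T$ at leg $n$. Each $V\in T\cup\{N\}$ splits at a cubic vertex as $V=V'\sqcup V''$, where $V'$ is the part containing $\min V$. For $A\in T$, let $A^+$ be the smallest member of $T\cup\{N\}$ strictly containing $A$, and put $\hat A=A^+\setminus A$. Define

$$z_V=\sigma_{\min V''}-\sigma_{\min V},\qquad x_A=z_A/z_{A^+}.$$

We fix $\sigma_1=0$ and $z_N=1$, so that $z_V=\prod_{A\in T,\,A\supseteq V}x_A$. The $x_A$ are the nested set coordinates of De Concini and Procesi [20]. They are local coordinates on $\overline M$ at $p_T$, with $D_A=\{x_A=0\}$.

Below, $U$ runs over $T\cup\{N\}$. Induction on $|V|$ gives, for $j\in V$,

$$\sigma_j-\sigma_{\min V}=\sum_{U\subseteq V,\ j\in U''}z_U. \tag{3.1}$$

Each pair of legs in $N$ is separated at a unique $V$. For $i\in V'$ and $j\in V''$ we get

$$\sigma_j-\sigma_i=z_V\,u_{ij},\qquad u_{ij}=1+\sum_{U\subseteq V'',\ j\in U''}\frac{z_U}{z_V}-\sum_{U\subseteq V',\ i\in U''}\frac{z_U}{z_V}. \tag{3.2}$$

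Thus $u_{ij}=u_{ji}$ is a polynomial in the $x_A$ with constant term 1.

The changes of variables $\sigma\to z$ and $\log z\to\log x$ are unitriangular. The measure is therefore $\pm\prod_{A\in T} z_A\,dx_A/x_A$. A set $A\in T$ contains $|A|-1$ of the sets $V$, so the power of $x_A$ in $Q$ is $2(|A|-1)-\sum_{i<j\in A}w_{ij}$. Hence

$$Q=\epsilon_T\,F_T(x)\prod_{A\in T}x_A^{-\chi(A)}\Big(\prod_{A\in T}\frac{dx_A}{x_A}\Big)^{\otimes2},\qquad F_T=\prod_{i<j<n}u_{ij}^{-w_{ij}}. \tag{3.3}$$

The sign is $\epsilon_T=(-1)^{\sum w_{ij}}$, with the sum taken over all $V$ and all $i\in V'$, $j\in V''$ such that $i>j$.

Next, attach to each channel the vector field

$$\xi_A=\sum_{i\in A}(\sigma_i-\sigma_{\min A})\frac{\partial}{\partial\sigma_i}.$$

It commutes with translations and scalings, so it is a regular vector field on $M$. Its definition does not involve $T$.

Suppose $A\in T$. The flow of $\xi_A$ rescales $z_V$ when $V\subseteq A$. It fixes every other $z_V$, because each of the two legs in $z_V$ is then either outside $A$ or equal to $\min A$. It follows that

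$$\xi_A=x_A\,\partial/\partial x_A\quad\text{in the chart of every diagram containing }A. \tag{3.4}$$

This is the consistency we need. Applying $\xi_A$ to $W$ gives

$$E_A:=\xi_AW=s_A+\sum_{i\in A,\ j\in N\setminus A}s_{ij}\,\frac{\sigma_i-\sigma_{\min A}}{\sigma_i-\sigma_j}. \tag{3.5}$$

The equation $E_A=0$ is the cross-ratio identity of [14]. For $i\neq\min A$, the fraction in (3.5) is a cross-ratio of the legs $i,\min A,j,n$. It extends to a map $\overline M\to\mathbb P^1$ that is zero on $D_A$. Therefore, for $s_A\ne0$, *the function $1/E_A$ is holomorphic in a neighborhood of the whole of $D_A$.*

In the chart of $T$, equations (3.1) and (3.2) give

$$E_A=s_A+x_A\,g_A(x),\qquad g_A(0)=\kappa_A:=\pm\sum_{i\in A'',\ j\in\hat A}s_{ij}. \tag{3.6}$$

Here $g_A$ is holomorphic at $x=0$ and linear in the $s_{ij}$. The sign is $+$ if $A=(A^+)''$, and $-$ otherwise.

### 3.2 The Feynman rule for poles of any order

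We can now state the rule. Square brackets denote a Taylor coefficient at $x=0$.

> **(A)** For every monomial integrand,
> $$\mathcal A[\mathcal I_w]=\sum_{T\ \rm admissible}R_T,\qquad R_T=\epsilon_T\,\Big[\prod_{A\in T}x_A^{\chi(A)}\Big]\ \frac{F_T(x)}{\prod_{A\in T}E_A(x)}. \tag{3.7}$$

Both sides are rational in the $s_{ij}$, so it is enough to prove this at generic kinematics. The proof has three steps.

**Step 1: an intrinsic form.** Any regular $Q$ can be written as $\varphi\otimes\varphi'$ with regular $d$-forms $\varphi,\varphi'$. For $T=\{A_1,\dots,A_d\}$ define

$$R_T[Q]=\mathrm{Res}_T\,\frac{\varphi(\xi_{A_1},\dots,\xi_{A_d})\ \varphi'}{E_{A_1}\cdots E_{A_d}},\qquad R[Q]=\sum_{{\rm all}\ T}R_T[Q]. \tag{3.8}$$

Reordering the $A_k$ produces the same sign twice, so $R_T[Q]$ is well defined. It is linear in $Q$.

Write $Q=q\,(\prod dx_A/x_A)^{\otimes2}$. By (3.4), $R_T[Q]$ is the constant term in the Laurent expansion of $q/\prod E_A$. For a monomial, (3.3) shows that this term is zero if some $\chi(A)<0$, and equals $R_T$ otherwise. It remains to prove that $R[Q]=\mathcal A[Q]$ for all regular $Q$.

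**Step 2: $R[Q]=0$ whenever $Q$ vanishes at all solutions.** The space $M$ is affine and has global coordinates. Since the solutions are nondegenerate, the components of $dW$ generate the ideal of the solution set. Hence $Q=(dW\wedge\eta)\otimes\varphi'$ for some regular $(d-1)$-form $\eta$. We have

$$(dW\wedge\eta)(\xi_{A_1},\dots,\xi_{A_d})=\sum_{k=1}^d(-1)^{k-1}E_{A_k}\,\eta(\xi_{A_1},\dots,\widehat{\xi_{A_k}},\dots,\xi_{A_d}).$$

In the $k$-th term, $E_{A_k}$ cancels against the denominator of (3.8). The sign $(-1)^{k-1}$ is absorbed by moving $A_k$ to the first place in the orientation of the torus. We collect the terms according to $S=T\setminus\{A_k\}$, fixing one ordering of each $S$:

$$R[Q]=\sum_S\ \sum_{B}\mathrm{Res}_{(B,S)}\Psi_S,\qquad \Psi_S=\frac{\eta\big((\xi_A)_{A\in S}\big)\,\varphi'}{\prod_{A\in S}E_A}. \tag{3.9}$$

Here $B$ runs over the three channels that complete $S$ to a cubic diagram.

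The form $\Psi_S$ is the same at all three corners, because $\xi_A$ and $E_A$ do not depend on $T$. The curve $C_S$ lies in $D_A$ for every $A\in S$. By the observation after (3.5), $\Psi_S$ is therefore holomorphic near $C_S$ away from $D$.

Remove three small discs around the corners of $C_S$. Over the remaining surface, take the bundle of small $(d-1)$-tori that encircle the divisors $D_A$, $A\in S$. This is a $(d+1)$-chain avoiding $D$. Its boundary consists of the three tori in (3.9), oriented as $(B,S)$ up to a common sign. A holomorphic top form is closed, so Stokes' theorem makes the inner sum in (3.9) zero, whatever the orders of the poles of $\Psi_S$ along $D$. The same three-corner relation was used in [21] to explain the kinematic Jacobi identity.

**Step 3: normalization.** By Step 2, both $R$ and $\mathcal A$ depend only on the values of $Q$ at the solutions. Fix $\alpha$. The form $\varphi_\alpha$ is nowhere zero on $M$, so by fact 1 every $Q$ agrees at the solutions with a linear combination of the $\varphi_\alpha\otimes\varphi_\beta$.

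For such a product, $q$ is holomorphic at $p_T$, with $q(0)=\mathrm{Res}_T\varphi_\alpha\,\mathrm{Res}_T\varphi_\beta$. The constant term of $q/\prod E_A$ is then $q(0)/\prod s_A$. Comparing with (2.2) gives $R=\mathcal A$, which proves (A). ∎

When all indices in $T$ are zero, (3.7) reduces to $\epsilon_T/\prod s_A$, the rule of [4]. More generally, $\chi(A)=0$ allows us to set $x_A=0$. Every $u_{ij}$ and $E_B$ then depends on variables from only one side of the propagator $A$. So $R_T$ is a product of ordinary propagators and of one factor for each connected cluster of higher order poles. This is the quasi-local structure observed in [12], now for arbitrary clusters.

### 3.3 The absence of cancellations

Expanding each $1/E_A$ with (3.6) gives the finite sum

$$R_T=\epsilon_T\sum_{0\le k_A\le\chi(A)}\ \prod_{A\in T}\frac{(-1)^{k_A}}{s_A^{k_A+1}}\ \Big[\prod_{A\in T}x_A^{\chi(A)-k_A}\Big]\,F_T\prod_{A\in T}g_A^{k_A}. \tag{3.10}$$

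The Taylor coefficients here are polynomials in the $s_{ij}$. Let $L_T$ be the subspace of kinematics on which $s_A=0$ for all $A\in T$.

> **(B)** For every admissible $T$,
> $$\Big(\mathcal A[\mathcal I_w]\prod_{A\in T}s_A^{\chi(A)+1}\Big)\Big|_{L_T}=\epsilon_T\prod_{A\in T}(-\kappa_A)^{\chi(A)}\not\equiv0. \tag{3.11}$$
> Hence $\mathcal A[\mathcal I_w]\neq0$ if and only if an admissible diagram exists. A channel $s_A$ is a pole if and only if $A$ belongs to an admissible diagram, and its order is then exactly $\chi(A)+1$.

To prove this we use simple test kinematics. For distinct $a,i,j\in N$, let $K(a,i,j)$ be the point with

$$s_{ij}=s_{an}=1,\qquad s_{aj}=s_{in}=-1,$$

and all other invariants zero. It satisfies momentum conservation. At this point $s_B$, for $B\subset N$, is nonzero only if $B$ contains $j$ and exactly one of $a,i$. Suppose some $A\in T$ contains $a$ and $i$ but not $j$. Any such $B$ then crosses $A$, so $K(a,i,j)\in L_T$. We draw three conclusions.

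- **No other channel vanishes identically on $L_T$.** A channel $B\notin T$ crosses some $A\in T$. Choose $a\in A\setminus B$, $i\in A\cap B$ and $j\in B\setminus A$. Then $s_B=1$ at $K(a,i,j)$.
- **No $\kappa_A$ vanishes identically on $L_T$.** Choose $a\in A'$, $i\in A''$ and $j\in\hat A$. Then $\kappa_A=\pm1$ at $K(a,i,j)$.
- **The $s_A$, $A\in T$, are independent.** With the last choice of $a,i,j$, the point $K(j,a,i)$ has $s_A=1$, and $s_B=0$ for all other $B\in T$.

Now multiply (3.7) by $\prod_{A\in T}s_A^{\chi(A)+1}$. For $T'\neq T$, equation (3.10) and the first conclusion show that the term coming from $R_{T'}$ is regular at a generic point of $L_T$. It retains a factor $s_A^{\chi(A)+1}$ with $A\in T\setminus T'$, so it vanishes there. In $R_T$ only the term with all $k_A=\chi(A)$ survives. This gives the equality in (3.11), and the second conclusion shows that it is nonzero.

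By the third conclusion, (3.11) forces the order of each pole $s_A$, $A\in T$, to be at least $\chi(A)+1$. Equation (3.10) gives the same upper bound and excludes all other poles. This proves (B). ∎

### 3.4 Examples

**Two adjacent double poles.** Take $n=5$ with $w_{12}=w_{45}=3$ and $w_{13}=w_{23}=w_{34}=w_{35}=1$. The only admissible diagram is $T=\{12,123\}$, and both indices equal 1. With $x=x_{12}$ and $y=x_{123}$ we have $\sigma_2=xy$, $\sigma_3=y$, $\sigma_4=1$ and $\epsilon_T=1$. Moreover,

$$F_T=\frac1{(1-x)(1-y)},\quad E_{12}=s_{12}-\frac{s_{23}x}{1-x}-\frac{s_{24}xy}{1-xy},\quad E_{123}=s_{45}-\frac{s_{34}y}{1-y}-\frac{s_{24}xy}{1-xy}.$$

The coefficient of $xy$ in (3.7) is

$$\frac{(s_{12}+s_{23})(s_{34}+s_{45})+s_{24}(s_{12}+s_{45})}{s_{12}^2s_{45}^2}=\frac{s_{14}s_{25}-s_{15}s_{24}}{s_{12}^2s_{45}^2}.$$

This is eq. (3.20) of [12], where the integrand is $-\mathcal I_w$.

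**Two diagrams sharing a double pole.** Take $w_{12}=3$, $w_{34}=w_{45}=2$ and $w_{23}=w_{35}=w_{15}=1$. The admissible diagrams are $\{12,123\}$ and $\{12,34\}$. In both we set the variable of the simple pole to zero, and find

$$\mathcal A[\mathcal I_w]=\frac{s_{12}+s_{23}}{s_{12}^2s_{45}}+\frac{s_{12}+s_{23}+s_{24}}{s_{12}^2s_{34}}=\frac1{s_{12}^2}-\frac{s_{13}}{s_{12}^2s_{45}}-\frac{s_{25}}{s_{12}^2s_{34}}.$$

This is eq. (3.8) of [12], again for the opposite sign of the integrand. Marking leg 2 instead of leg 1 in the second diagram alone would shift the answer by $1/s_{12}^2$. This shows why the choice of coordinates has to be the same in all diagrams.

## 4 From the five point zero to all zeros

The integrand $\langle12345\rangle\langle13524\rangle$ evaluates to zero, and its graph is the complete graph $K_5$. We now show that, for a pair of permutations, it is the only obstruction.

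### 4.1 The merging procedure

A graph *immerses* $K_5$ if it has five vertices that are joined pairwise by ten edge-disjoint paths. Equivalently, $K_5$ can be obtained by deleting edges and isolated vertices, and by replacing two edges $ab$, $bc$ with one edge $ac$.

It is convenient to work with all loopless multigraphs $H$ whose degrees are $0$, $2$ or $4$. A cubic diagram on the vertices of $H$ is admissible if each of its channels has $\partial A\le4$. In the terminology of [22], such a diagram exists when the carving width of $H$ is at most four. We write $H/A$ for the graph obtained by contracting $A$ to one vertex and deleting the edges inside $A$.

A pair of vertices $a\ne b$ can be **merged** if $2w_{ab}\ge\deg b$, and merging replaces $H$ by $H/\{a,b\}$. The new vertex has degree $\deg a+\deg b-2w_{ab}\le\deg a$, so we remain in the same class of graphs.

> **(C)** Let $G$ be the graph of two permutations $\pi,\rho$ without fixed points. The following are equivalent.
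> 1. $\mathcal A[\mathcal I_{\pi,\rho}]\ne0$.
> 2. $G$ does not immerse $K_5$.
> 3. Repeated merging reduces $G$ to three vertices. The order of the merges is irrelevant.
>
> Moreover, $s_A$ is a pole if and only if $b_\pi(A)+b_\rho(A)\le2$ and neither $G/A$ nor $G/\bar A$ immerses $K_5$. Its order is then $3-b_\pi(A)-b_\rho(A)$.

We use one result from graph theory, due to Lescure and Meyniel [23] (see also [24]): *every simple graph of minimum degree at least four immerses $K_5$.* By (B), condition 1 says that an admissible diagram exists. We prove the three implications for every $H$ in the class above.

**An admissible diagram excludes $K_5$.** Suppose five vertices are joined pairwise by edge-disjoint paths. Any cubic diagram, restricted to these five legs, has a propagator separating two of them from the other three. Six of the paths cross the corresponding cut. Hence $\partial A\ge6$, and the diagram is not admissible.

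**Without $K_5$, merging never stops early.** A vertex of degree $0$ or $2$ can always be merged, and so can the two ends of a multiple edge. A graph that has more than three vertices and allows no merge is therefore simple and 4-regular. It immerses $K_5$ by the quoted theorem.

It remains to check that merging cannot create an immersion. The number of edges from $b$ to vertices other than $a$ is at most $w_{ab}$. We can thus assign to each such edge $bc$ its own copy of the edge $ab$. The corresponding edge of $H/\{a,b\}$ is then represented in $H$ by the path $abc$. Edge-disjoint paths in $H/\{a,b\}$ become edge-disjoint walks in $H$ with the same ends. So an immersion of $K_5$ in $H/\{a,b\}$ gives one in $H$.

**A complete sequence of merges gives an admissible diagram.** Start from the cubic vertex on the last three points, and undo the merges one at a time. Each step turns a leg into a propagator ending on $a$ and $b$. Its cut is the degree of the merged vertex, which is at most four.

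This proves the equivalence. Finally, $A$ belongs to an admissible diagram exactly when $\partial A\le4$ and both $G/A$ and $G/\bar A$ have admissible diagrams. Both contractions then lie in our class, so the last claim follows from the equivalence, (B) and (2.1). ∎

The vanishing of the integral is thus decided by at most $n-3$ merges. For two $n$-cycles only double edges are merged, and the procedure becomes the pruning algorithm of [7].

### 4.2 Examples

**A zero with double pole candidates.** Take $\pi=(12\cdots9)$ and $\rho=(15948)(23)(67)$. The sets $\{2,3\}$ and $\{6,7\}$ have index 1. Merging each pair gives a vertex of degree two, which we merge into a neighbor. What remains is the union of $(14589)$ and $(15948)$, which is $K_5$. The integral vanishes.

In the same way, suppose five legs occur in the order $abcde$ in one cycle of $\pi$ and in the order $acebd$ in one cycle of $\rho$. The arcs between them form an immersion of $K_5$, so the integral vanishes whatever the other cycles are.

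**A missing simple pole.** Take $\pi=(12\cdots8)$ and $\rho=(1485)(23)(67)$. The diagram $\{23,234,1234,67,567\}$ is admissible, so the integral is nonzero. By (3.11), its leading singularity on this diagram is

$$\pm\frac{s_{34}\,s_{57}}{s_{23}^2\,s_{67}^2\,s_{234}\,s_{567}\,s_{1234}}.$$

The set $A=\{2,3,6,7\}$ has $b_\pi=2$ and $b_\rho=0$, so $\chi(A)=0$. However, $G/A=K_5$, and $s_{2367}$ is not a pole. The pole condition $\chi(A)\ge0$ is therefore not sufficient, even for a nonzero integral.

**Higher order poles are never missing.** Suppose $\mathcal A[\mathcal I_{\pi,\rho}]\neq0$ and $\partial A\le2$. The contracted vertex of $G/A$ has degree at most two, so it cannot be one of the five vertices of an immersion. A path through it can be rerouted inside $A$, because each component of the graph induced on $A$ has an even number of outgoing edges. Hence $G/A$ does not immerse $K_5$, and the same argument applies to $G/\bar A$. In a nonzero integral, every candidate double or triple pole is present with its full order.

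## 5 Relation to the cycle representation

We now recover the vertex information of [6]. In this section $G$ is any graph of two permutations with $\chi(A)\le0$ for all channels. Equivalently, $\partial A\geq 4$ for every nonempty proper subset $A$. This includes all pairs of PT-factors.

Call $A$ *tight* if $\partial A=4$, and *nontrivial* if both $A$ and $\bar A$ have at least two elements. A **ring** is a partition of the legs into $m\ge3$ parts whose contraction gives an $m$-cycle with every edge doubled. Let $v_m$ be the number of rings with $m$ parts that cannot be refined to a larger ring.

For two PT-factors, these are the numbers in (1.3). To see this, recall the definition in [6]. One takes $\alpha=\langle12\cdots n\rangle$ and regards the $2n$ rotations and reflections of $\beta$ as permutations. A V-type planar separation divides the cycles of one of them into at least three groups, each filling an arc of $\alpha$. These arcs are then also arcs of $\beta$, in the same cyclic order, so they form a ring.

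Conversely, the parts of a ring are tight, so they are arcs of both orderings. They occur in the same cyclic order up to reflection. Exactly one rotation or reflection of $\beta$ then maps every part to itself. Rings and V-type planar separations are thus the same objects.

### 5.1 The effective Feynman diagram

The structure of minimum cuts used here goes back to the cactus theorem of [25]. We derive the case we need from two observations. Write $e(X,Y)$ for the number of edges between $X$ and $Y$.

**(i) If two tight sets $A,B$ cross, their four quadrants form a ring.** Counting edges gives

$$\partial(A\cap B)+\partial(A\cup B)=8-2e(A\setminus B,\,B\setminus A),$$
$$\partial(A\setminus B)+\partial(B\setminus A)=8-2e(A\cap B,\,\overline{A\cup B}).$$

Both left sides are at least 8. So all quadrants are tight, and opposite quadrants are not joined. Together with $\partial A=4$, this forces two edges between each pair of adjacent quadrants.

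**(ii) Splitting a tight set into two tight sets pairs its four outgoing edges, and the pairing does not depend on the splitting.** If $A=A_1\sqcup A_2$ is such a splitting, then $e(A_1,A_2)=2$, and each part has two of the outgoing edges. Suppose $A=B_1\sqcup B_2$ gave a different pairing. Each $A_i\cap B_j$ would then have one outgoing edge. So $A_1$ and $B_1$ would cross, with an edge joining $A_1\cap B_1$ to the opposite quadrant. This contradicts (i).

Let $\tau$ be the tree whose edges are the tight splits crossed by no tight set. For a vertex $v$ of $\tau$, let $G_v$ be obtained from $G$ by contracting each branch at $v$. Every tight split that is not an edge of $\tau$ is a nontrivial tight split of one $G_v$, and is crossed by another tight set of the same $G_v$. Call $v$ *prime* if $\deg v\ge4$ and $G_v$ has no nontrivial tight set.

If $v$ is not prime, then $G_v$ is a doubled cycle. This is immediate for $\deg v=3$. Otherwise, (i) gives a ring of $G_v$ with at least four parts. Choose a ring $B_1,\dots,B_k$ with $k$ as large as possible.

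Suppose $B_1$ has more than one vertex. It is then crossed by a tight set, and (i) splits $B_1$ into tight sets $X,Y$ and its complement into two tight sets. The complement also splits into $B_2$ and $B_3\cup\dots\cup B_k$. By (ii), one of $X,Y$ carries both edges to $B_2$, and the other carries both edges to $B_k$. This gives a ring with $k+1$ parts, a contradiction. So all parts are single vertices, as claimed.

For two PT-factors, $\tau$ is the substitution decomposition tree used in [9], and the prime vertices are its simple nodes.

### 5.2 The vertex counting criterion

> **(D)** If $\chi(A)\le0$ for all channels, then
> $$\sum_m(m-2)v_m=n-2-\sum_{v\ \rm prime}(\deg v-2). \tag{5.1}$$
> The integral is nonzero if and only if (1.3) holds. In that case it equals $\pm\sum_T\prod_{A\in T}s_A^{-1}$, where $T$ runs over the cubic refinements of $\tau$ that respect the cyclic order at each vertex. In particular, it equals $\pm m(\alpha|\beta)$ for suitable orderings $\alpha,\beta$.

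**Counting the rings.** Fix a ring. An edge of $\tau$ crosses none of its parts. So either one side of the edge lies inside a single part, or both sides are unions of at least two parts. In the second case the two sides would be arcs of the ring, and would be crossed by another arc, which is impossible.

Orient each edge of $\tau$ away from the side lying in a single part. External legs point inwards, so some internal vertex $v$ has only incoming edges. Each branch at $v$ lies in a single part, so our ring is a ring of $G_v$. A prime $G_v$ has no ring, hence $v$ is not prime.

Every ring is therefore a coarsening of the partition into branches at a non-prime vertex. The partitions at different vertices do not refine one another. So the rings counted by $v_m$ are exactly the non-prime vertices of degree $m$. Equation (5.1) follows from $\sum_v(\deg v-2)=n-2$.

**Finding the diagrams.** An admissible diagram now consists of tight sets. These do not cross the edges of $\tau$, so the diagram refines $\tau$. A prime vertex cannot be refined by tight sets. The tight sets of a doubled cycle are its arcs. Hence admissible diagrams exist exactly when no vertex is prime, and they are then the refinements described in (D). By (A), each contributes $\epsilon_T/\prod s_A$.

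**Comparing the signs.** Any two of these refinements are connected by changing one propagator at a time, so it suffices to compare two corners on one curve $C_S$. Since $\chi=0$ on $S$, the coefficient of $(\prod_{A\in S}dx_A/x_A)^{\otimes2}$ in $Q$ restricts to a well defined quadratic differential on $C_S$. It is holomorphic away from the three corners.

By (3.3), it has double poles at the two admissible corners, with leading coefficients $\epsilon_T$ and $\epsilon_{T'}$. The third channel is the union of two opposite parts of a ring with four parts. It has $\chi=-2$, so the differential is regular there. Place the two poles at $y=0$ and $y=\infty$. The differential must then be a constant times $(dy/y)^2$, and so $\epsilon_T=\epsilon_{T'}$.

Finally, every tree with a cyclic order at each vertex is the effective Feynman diagram of a pair of PT-factors, by the zig-zag construction of [5, 6]. This proves (D). ∎

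Statement (D) applies beyond products of PT-factors. For $\pi=(123)(456)$ and $\rho=(14)(25)(36)$, the tree $\tau$ is cubic and the integral is $\pm1/(s_{14}s_{25}s_{36})$. Yet this graph is not a union of two $n$-cycles. Each cycle would have to use one edge from every double edge, and would pass between the two triangles an odd number of times.

## 6 Conclusion

We have extended the correspondence between permutations and Feynman diagrams from two PT-factors to two arbitrary permutations without fixed points. Their cycles give the pole index through (2.1). The diagrams with non-negative indices all contribute, with the values (3.7), and none of them cancels. The integral is zero exactly when the five point zero is immersed in its graph. When only simple poles can occur, this condition is equivalent to the vertex count (1.3) of [6].

Statements (A) and (B) also allow numerators. By linearity, (3.7) therefore evaluates any integrand that is a sum of monomials, without solving the scattering equations or reducing to a basis.

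Two questions remain. The individual terms in (3.7) depend on the labeling of the legs, although their sum does not, and it would be useful to have a rule with manifest relabeling symmetry. Also, the proof of (C) needs $w_{ij}\ge0$. With numerators, (B) still decides whether the integral vanishes, but we do not know a description by forbidden subconfigurations.

## References

[1] F. Cachazo, S. He and E. Y. Yuan, *Scattering equations and Kawai–Lewellen–Tye orthogonality*, arXiv:1306.6575.

[2] F. Cachazo, S. He and E. Y. Yuan, *Scattering of massless particles: scalars, gluons and gravitons*, arXiv:1309.0885.

[3] L. Dolan and P. Goddard, *Proof of the formula of Cachazo, He and Yuan for Yang–Mills tree amplitudes in arbitrary dimension*, arXiv:1311.5200.

[4] C. Baadsgaard, N. E. J. Bjerrum-Bohr, J. L. Bourjaily and P. H. Damgaard, *Integration rules for scattering equations*, arXiv:1506.06137.

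[5] C. Baadsgaard, N. E. J. Bjerrum-Bohr, J. L. Bourjaily and P. H. Damgaard, *Scattering equations and Feynman diagrams*, arXiv:1507.00997.

[6] R. Huang, F. Teng and B. Feng, *Permutation in the CHY formulation*, arXiv preprint, January 2018.

[7] F. Cachazo, *Diagonally embedded sets of ${\rm Trop}^+G(2,n)$'s in ${\rm Trop}\,G(2,n)$: is there a critical value of $n$?*, arXiv:2104.10628.

[8] F. Cachazo and R. Longia, *Bounds on the diagonal degree of the biadjoint scalar amplitude matrix*, arXiv:2610.40355.

[9] F. Cachazo, M. Froese, B. Giménez Umbert and R. Yeats, *Substitution decomposition trees, Z-integrals, and the planar packing problem*, arXiv:2612.13463.

[10] F. Cachazo and H. Gomez, *Computation of contour integrals on $\mathcal M_{0,n}$*, arXiv:1505.03571.

[11] F. Cachazo, K. Yeats and S. Yusim, *Compatible cycles and CHY integrals*, arXiv:1907.12661.

[12] R. Huang, B. Feng, M.-x. Luo and C.-J. Zhu, *Feynman rules of higher-order poles in CHY construction*, arXiv:1604.07314.

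[13] K. Zhou, J. Rao and B. Feng, *Derivation of Feynman rules for higher order poles using cross-ratio identities in CHY construction*, arXiv:1705.04783.

[14] C. Cardona, B. Feng, H. Gomez and R. Huang, *Cross-ratio identities and higher-order poles of CHY-integrand*, arXiv:1606.00670.

[15] C. S. Lam and Y.-P. Yao, *Evaluation of the Cachazo–He–Yuan gauge amplitude*, arXiv:1602.06419.

[16] M. Zlotnikov, *Polynomial reduction and evaluation of tree- and loop-level CHY amplitudes*, arXiv:1605.08758.

[17] S. Mizera, *Aspects of scattering amplitudes and moduli space localization*, arXiv:1906.02099.

[18] S. Mizera, *Scattering amplitudes from intersection theory*, arXiv:1711.00469.

[19] K. Matsumoto, *Intersection numbers for logarithmic $k$-forms*, Osaka J. Math. **35** (1998) 873.

[20] C. De Concini and C. Procesi, *Wonderful models of subspace arrangements*, Selecta Math. **1** (1995) 459.

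[21] S. Mizera, *Kinematic Jacobi identity is a residue theorem*, arXiv:1912.03397.

[22] P. D. Seymour and R. Thomas, *Call routing and the ratcatcher*, Combinatorica **14** (1994) 217.

[23] F. Lescure and H. Meyniel, *On a problem upon configurations contained in graphs with given chromatic number*, Ann. Discrete Math. **41** (1989) 325.

[24] M. DeVos, K. Kawarabayashi, B. Mohar and H. Okamura, *Immersing small complete graphs*, Ars Math. Contemp. **3** (2010) 139.

[25] E. A. Dinitz, A. V. Karzanov and M. V. Lomonosov, *On the structure of a family of minimal weighted cuts in a graph*, in *Studies in Discrete Optimization*, Nauka (1976) 290.
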